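# Superbosonization and the generalized Hubbard–Stratonovich transformation in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg, Sommers and Guhr proved that the superbosonization formula and the generalized Hubbard–Stratonovich transformation are equivalent when the number $a$ of colours is at least the number $c$ of bosonic flavours. For $a<c$ the usual superbosonization formula is false. We remove the restriction. For $\beta=1,2,4$, all colour dimensions $a|b$ and all flavour dimensions $c|d$, both formulas hold with a single supermatrix, and the superbosonization integrand is unchanged. The main idea is to impose positivity on a Schur complement instead of the boson–boson block. The result also holds for a complex number of colours.

## 1. Previous results and what is new

Put $\theta=\beta/2$, and let $(\gamma_1,\gamma_2)=(2,1),(1,1),(1,2)$ for $\beta=1,2,4$. Let $v$ be a rectangular supermatrix with $c|d$ flavours and $a|b$ colours. Superbosonization is the identity

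$$\int F(v\tilde v)\,Dv=\mathrm{const}\int F(\rho)\,\operatorname{Sdet}\rho^{\kappa}\,D\rho,\qquad 
\rho=\begin{pmatrix}x&\xi\\ \tilde\xi&y\end{pmatrix},\tag{1}$$

where $D\rho$ is flat and $\kappa=(a-c+1)/\gamma_1-(b-d+1)/\gamma_2$.

**The range $b=0$, $a\ge c$.** Littelmann, Sommers and Zirnbauer [LSZ, So] proved (1) with $x>0$ and $y$ in a circular ensemble. The generalized Hubbard–Stratonovich transformation [Gu, KGG] replaces the circular integral by derivatives at a point. Kieburg, Sommers and Guhr [KSG, Theorem 6.1] proved that the two are equivalent for all three $\beta$; see also [BA] for $\beta=2$. For $\beta=2$, Alldridge and Shaikh [AS1] reproved (1) by Laplace transforms. They also announced that the right side continues analytically in $a$ as a distribution [AS2].

**Outside this range.** For $b=0$ and $a<c$, formula (1) fails on the usual domain. The known substitutes are the following.

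- Bunder et al. [BEKYZ] give a different formula, with an additional integral over projectors. Among their open problems is a unified description of the cases $a<c$ and $a\ge c$. Applications such as [BE] use two separate formulas.
- [KSG, Theorem 7.1] covers all $a,b,c,d$ by integrating over two supermatrices, which doubles the number of variables.
- For $\beta=2$, Sedrakyan and Efetov [SE] specify contours for the one-colour formula of [EST]. Their physics derivation uses the supersymmetric Itzykson–Zuber integral and relies on boundary terms caused by a singular Berezinian.

**New results.**

1. Theorem 1 proves (1), its Hubbard–Stratonovich form, and their equivalence for all $a,b,c,d$ and $\beta\in\{1,2,4\}$. There is one supermatrix. The domain and constant are explicit, the integral converges absolutely after Berezin integration, and no correction terms are added. The colour parameter may be any complex number.
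2. For $b=0$, the usual manifold (positive cone times circular ensemble) can be kept whenever $a+2d/\beta>c-1$. One only replaces the condition $x>0$ by $x-\xi y^{-1}\tilde\xi>0$ (Corollary 2). When the bosonic and fermionic blocks have equal size, as they do for correlation functions, this covers every $a\ge0$.
3. That inequality is sharp for this domain. Moreover, for $b=0$ and $a<c$, no choice of contours for the unshifted variables $x,y$ makes (1) true (Proposition 6).

Comparing Laplace transforms follows [AS1]. That a superintegral with boundary depends on the choice of even coordinates is classical [Ro].

## 2. Definitions and statement

### 2.1 Riesz distributions

Let $H_r$ be the space of Hermitian $r\times r$ matrices over $\mathbb F_\beta=\mathbb R,\mathbb C,\mathbb H$, with quaternions written as $2\times2$ complex blocks. Let $V_r$ be its complexification, with the operator norm, and let $\Omega_r\subset H_r$ be the positive cone.

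The symbols $\operatorname{tr}$ and $\det$ count Kramers pairs once, while $\operatorname{Tr}$ and $\operatorname{Det}$ are the ordinary trace and determinant. The Euclidean volume $dz$ of the form $\operatorname{tr}z^2$ is extended holomorphically to $V_r$. Put

$$\Gamma_r(\mu)=(2\pi)^{\theta r(r-1)/2}\prod_{j=0}^{r-1}\Gamma(\mu-\theta j),$$

$$R_\mu(f)=\frac1{\Gamma_r(\mu)}\int_{\Omega_r}f(z)\det z^{\mu-1-\theta(r-1)}dz .$$

We use the following facts from [FK, Chapter VII].

- The density is locally integrable up to the boundary exactly when $\operatorname{Re}\mu>\theta(r-1)$.
- $R_\mu$ extends to an entire family of tempered distributions supported in $\overline\Omega_r$.
- $R_\mu(e^{-\operatorname{tr}sz})=\det s^{-\mu}$ for $s\in\Omega_r$.
- $R_{-l}(f)=\det(-\partial)^lf(0)$ for $l\in\mathbb N_0$.
- Cayley's identity holds: $\det(\partial)\det z^{k}=\prod_{i=0}^{r-1}(k+\theta i)\,\det z^{k-1}$.

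### 2.2 Contours

Fix $0<\epsilon<\delta$. The keyhole path $h_\epsilon$ runs from $+\infty$ to $\epsilon$ with argument $0$, goes counterclockwise around $|u|=\epsilon$, and returns to $+\infty$ with argument $2\pi$.

Let $\mathcal H_n$ consist of the matrices $U=o\operatorname{diag}(u_1,\dots,u_n)o^{-1}$, where $o$ is unitary over $\mathbb F_\beta$ and $u_1,\dots,u_n$ lie on $h_\epsilon$ in this order. Orientations and branches are fixed by Weyl's formula:

$$dU=c_n\prod_{i<j}(u_i-u_j)^\beta\,du_1\cdots du_n\,do,\qquad \det U^\lambda=\prod_j u_j^\lambda. \tag{2}$$

Here $c_n>0$ is the constant for real eigenvalues $u_1>\dots>u_n$. Let $\mathcal U_n\subset\mathcal H_n$ be the part where all $u_j$ lie on the circle. It is $\epsilon$ times the circular ensemble.

For $\mu\in\mathbb C$, put $m=\#\{0\le j<r:\operatorname{Re}\mu>\theta j\}$. Define the contour $\mathcal C(\mu)$ by

$$z=\begin{pmatrix}A&B\\B^\dagger&B^\dagger A^{-1}B+U\end{pmatrix},\qquad A\in\Omega_m,\quad B\in\mathbb F_\beta^{m\times(r-m)}, \tag{3}$$

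where $U\in\mathcal U_{r-m}$ if $\mu-\theta m\in\mathbb Z$, and $U\in\mathcal H_{r-m}$ otherwise. On this contour $dz=dA\,dB\,dU$ and $\det z^\lambda=\det A^\lambda\det U^\lambda$. In particular, $\mathcal C(\mu)=\Omega_r$ for $\operatorname{Re}\mu>\theta(r-1)$, and $\mathcal C(\mu)=\mathcal U_r$ for $\mu\in-\mathbb N_0$.

Put

$$M(\mu)=(2\pi)^{\theta r(r-1)/2}\prod_{j=0}^{r-1}g(\mu-\theta j),\qquad
g(u)=\begin{cases}\Gamma(u),&\operatorname{Re}u>0,\\ 2\pi i\,e^{\pi iu}/\Gamma(1-u),&\operatorname{Re}u\le0.\end{cases}$$

This constant is finite and nonzero for every $\mu$.

Define $N(\mu)$ to be:

- the real space $H_r$, if $m=r$;
- the complex $\delta$-ball about $0$, if $\mu\in-\mathbb N_0$;
- the complex $\delta$-neighbourhood of $\overline\Omega_r$, otherwise.

A Schwartz function is *$\mu$-admissible* if, in the last two cases, its restriction to $N(\mu)\cap H_r$ extends holomorphically to $N(\mu)$ with all derivatives rapidly decreasing. In the first case there is no further condition. For two matrix variables we use the product of the two sets, and require holomorphy in the complex variables. The number $\delta$ may be arbitrarily small.

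### 2.3 Supermatrices

Let $c,d\ge1$. In connection with supermatrices, unprimed objects $H,V,\Omega,R,\mathcal C,M$ have rank $c$ and index $\beta$. Primed objects have rank $d$ and index $4/\beta$, so $\theta$ is replaced by $1/\theta$.

In (1), $x\in V$, $y\in V'$, and $\xi$ is a $\gamma_2c\times\gamma_1d$ matrix of Grassmann generators. For $\beta=2$, the entries of $\tilde\xi$ are further independent generators. For $\beta=1,4$, put $\tilde\xi=J'\xi^TJ^{-1}$, where $J$ and $J'$ are the identity on the real block and the standard symplectic matrix on the quaternionic block. Then $V=\{x=Jx^TJ^{-1}\}$, and likewise for $V'$.

In every case there are $2cd$ generators. Transposition shows that $\xi y\tilde\xi$ has the symmetry of $V$ and that $\tilde\xi x\xi$ has the symmetry of $V'$. Also $\widetilde{x\xi y}=y\tilde\xi x$ for $\beta=1,4$. We put

$$\operatorname{str}\rho=\gamma_2^{-1}\operatorname{Str}\rho=\operatorname{tr}x-\theta^{-1}\operatorname{tr}y$$

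and normalize the Berezin integral by $\int d\xi\,e^{-\operatorname{tr}\xi\tilde\xi}=1$.

A Schwartz superfunction is a sum $F=\sum_IF_I(x,y)\xi^I$ over monomials in all the generators, with each $F_I$ Schwartz on $H\times H'$. Nilpotent shifts of the arguments are defined by Taylor expansion.

For $a,b\in\mathbb N_0$, let

$$v=\begin{pmatrix}p&\zeta\\ \tilde\chi&iq\end{pmatrix},\qquad \tilde v=\begin{pmatrix}p^\dagger&\chi\\ \tilde\zeta&iq^\dagger\end{pmatrix}.$$

Here $p\in\mathbb F_\beta^{c\times a}$ and $q\in\mathbb F_{4/\beta}^{d\times b}$. The odd matrices $\zeta$ and $\chi$ have sizes $\gamma_2c\times\gamma_1b$ and $\gamma_2a\times\gamma_1d$, with tildes as above. The flat measure $Dv$ is normalized by $\int e^{-\operatorname{str}v\tilde v}Dv=1$.

Up to rescaling, $v\tilde v$ is the Wishart supermatrix of [KSG] with Wick angle $\pi$. Other angles, and their factor $e^{-\varepsilon\operatorname{Str}\rho}$, can be absorbed into $F$.

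### 2.4 The theorem

Consider the two parametrizations

$$\rho_0=\begin{pmatrix}z&\xi\\ \tilde\xi&y+\tilde\xi z^{-1}\xi\end{pmatrix},\qquad
\rho_1=\begin{pmatrix}z+\xi y^{-1}\tilde\xi&\xi\\ \tilde\xi&y\end{pmatrix}.$$

Both have Berezinian $1$, and in both $\operatorname{Sdet}\rho_\ell=\operatorname{Det}z/\operatorname{Det}y$. Define

$$T_0F(z,y)=\det z^{d}\int d\xi\,F(\rho_0),\qquad T_1F(z,y)=\det y^{c}\int d\xi\,F(\rho_1).$$

For $\nu\in\mathbb C$, put

$$k=\nu+d-1-\theta(c-1),$$

$$(\mu_0,\mu_0')=(\nu,\ c-\nu/\theta),\qquad(\mu_1,\mu_1')=(\nu+d,\ -\nu/\theta).$$

We write $y=-\theta w$. Then $\det z^k\det w^{-k/\theta}$ is a constant multiple of $\operatorname{Sdet}\rho_\ell^{\,k/\gamma_2}$. For $\nu=\theta a-b$, the exponent $k/\gamma_2$ equals $\kappa$.

**Theorem 1.** Let $\beta\in\{1,2,4\}$ and $c,d\ge1$. There is an entire family of tempered superdistributions $W_\nu$, $\nu\in\mathbb C$, with the following properties.

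**(a)** For all $a,b\in\mathbb N_0$ and all Schwartz $F$,
$$\int F(v\tilde v)\,Dv=W_{\theta a-b}(F).$$

**(b) Hubbard–Stratonovich form.** $T_0$ and $T_1$ are differential operators with polynomial coefficients. For all $\nu$, all Schwartz $F$, and $\ell=0,1$,
$$W_\nu(F)=\big\langle R_{\mu_\ell}(z)\otimes R'_{\mu'_\ell}(w),\ T_\ell F(z,-\theta w)\big\rangle. \tag{4}$$

**(c) Superbosonization form.** If the functions $F_I(z,-\theta w)$ are $(\mu_\ell,\mu'_\ell)$-admissible, then
$$W_\nu(F)=\frac{(-\theta)^{\ell cd}}{M(\mu_\ell)M'(\mu'_\ell)}\int_{\mathcal C(\mu_\ell)}\!dz\int_{\mathcal C'(\mu'_\ell)}\!dw\int d\xi\ \frac{\det z^{k}}{\det w^{k/\theta}}\,F(\rho_\ell). \tag{5}$$
After the Berezin integration, this integral converges absolutely.

**The case treated in [KSG].** Take $\ell=0$, $b=0$ and $a\ge c$. The contours are the cone and the circular ensemble, and $R'_{c-a}$ is $\det(-\partial_w)^{a-c}$ evaluated at $0$. Up to normalization, the radial part of $\det(\partial)$ is the Sekiguchi-type operator of [KSG]. So (4) is their Theorem 5.1, and (5) is their Theorem 4.1 in the variables of their Appendix C. The equality of the two is their Theorem 6.1.

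**The case $\ell=1$, $b=0$.** For every $a\ge0$, the variable $y$ now runs over a circular ensemble. The variable $z$ runs over (3) with $m=\min(c,\lceil a+2d/\beta\rceil)$. If $m<c$, then $\mu_1-\theta m\in\{0,-1\}$, so $U$ also runs over a circular ensemble. The case $m=c$ reads as follows.

**Corollary 2.** Let $b=0$ and $a+2d/\beta>c-1$; this inequality is automatic if $\gamma_2c\le\gamma_1d$. Let $F$ be smooth in $x$ on a real $\delta$-neighbourhood of $\overline\Omega$ and holomorphic in $\|y\|<\delta$. Assume all its derivatives decrease rapidly in $x$, uniformly in $y$. Let $dP$ be the probability measure of the circular ensemble of index $4/\beta$, scaled to any radius below $\delta$. Then

$$\int F(v\tilde v)Dv=K\int_{z>0}\!dz\int dP(y)\int d\xi\ \det z^k\det y^{c-a}\,F\begin{pmatrix}z+\xi y^{-1}\tilde\xi&\xi\\ \tilde\xi&y\end{pmatrix}, \tag{6}$$

where
$$K=\frac{1}{\Gamma_c(\theta a+d)}\prod_{j=0}^{d-1}\prod_{l=1}^a(\theta l+j).$$

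*Example.* Take $\beta=2$, $c=d=1$, $a=0$ and $F=F_0+F_1\xi\tilde\xi$. Then $T_1F=-\partial_xF_0-yF_1$. The right side of (6) is $-\int_0^\infty\partial_xF_0(z,0)\,dz=F_0(0,0)$, as it should be. Without the shift it would be $0$.

## 3. Riesz distributions as contour integrals

The next proof uses the contour-folding argument familiar from Hankel's formula and from Selberg integrals (see [FW]).

**Lemma 3.** Let $\mu\in\mathbb C$ and $\lambda=\mu-1-\theta(r-1)$. For every $\mu$-admissible $f$,
$$\int_{\mathcal C(\mu)}f(z)\det z^\lambda\,dz=M(\mu)R_\mu(f),$$
and the integral converges absolutely.

*Proof.* If $m=r$, this is the definition of $R_\mu$. Otherwise, fix $m$, put $n=r-m$, and let $\mu$ vary. Assume first that $f$ is holomorphic and rapidly decreasing on the complex $\delta$-neighbourhood of $\overline\Omega_r$. Let $I(\mu)$ be the integral over (3) with $U\in\mathcal H_n$.

*Step 1: convergence.* The substitution $B=A^{1/2}B_1$ turns $\det A^\lambda\,dA\,dB$ into $\det A^{\mu-1-\theta(m-1)}dA\,dB_1$. The matrix $z$ lies within distance $\epsilon$ of $\overline\Omega_r$, and
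$$\operatorname{Re}\operatorname{tr}z\ \ge\ \operatorname{tr}A+\operatorname{tr}B_1^\dagger B_1+\sum_j|u_j|-2n\epsilon .$$
Hence $I(\mu)$ converges absolutely and is holomorphic for $\operatorname{Re}\mu>\theta(m-1)$. If $m=0$, this holds for all $\mu$.

*Step 2: independence of $\epsilon$.* Let $X$ be the universal cover of the $\delta$-neighbourhood of $[0,\infty)$ in $\mathbb C$ with $0$ removed. Since $\beta$ is an integer, the integrand at fixed $A,B,o$ is holomorphic on $X^n$.

Truncate $h_\epsilon$ at a large radius. The ordered integral is then computed by taking primitives successively in $u_1,\dots,u_n$, so it depends only on the two endpoints in $X$. Removing the truncation shows that $I(\mu)$ does not depend on $\epsilon$.

*Step 3: folding.* Consider configurations with at least one point on the rays, and let $t>\epsilon$ be the largest modulus. That point is either first on the incoming ray or last on the outgoing ray. With the other points fixed, (2) assigns these two possibilities the weights
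$$-t^\lambda\prod_j(t-u_j)^\beta\,dt\qquad\text{and}\qquad e^{2\pi i\lambda}t^\lambda\prod_j(u_j-t)^\beta\,dt ,$$
where $j$ runs over the other $n-1$ points. The average of $f$ over $o$ is symmetric in the eigenvalues. So the two possibilities combine into $t^\lambda\prod_j(t-u_j)^\beta dt$ times
$$e^{2\pi i(\lambda+\theta(n-1))}-1=e^{2\pi i(\mu-\theta m)}-1. \tag{7}$$

*Step 4: evaluation.* Let $\operatorname{Re}\lambda>0$ and $\epsilon\to0$. Configurations with a point on the circle contribute $O(\epsilon)$. For the others, apply Step 3 to the largest modulus, then to the next largest, and so on. What remains is an integral over $U\in\Omega_n$, and (3) then parametrizes $\Omega_r$. Therefore
$$I(\mu)=\prod_{j=m}^{r-1}\big(e^{2\pi i(\mu-\theta j)}-1\big)\,\Gamma_r(\mu)\,R_\mu(f).$$
The reflection formula gives $(e^{2\pi iu}-1)\Gamma(u)=2\pi i\,e^{\pi iu}/\Gamma(1-u)$. Both sides are thus holomorphic on the region of Step 1, which contains the given $\mu$. At that point the identity reads $I(\mu)=M(\mu)R_\mu(f)$.

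*Step 5: circular contours.* If $\mu-\theta m\in\mathbb Z$, the factor (7) vanishes. Only $\mathcal U_n$ then contributes, as claimed.

Finally, let $\mu\in-\mathbb N_0$, with $f$ holomorphic only on the $\delta$-ball. Apply the result to $P_j(z)e^{-\operatorname{tr}z}$, where $P_j$ are the Taylor polynomials of $fe^{\operatorname{tr}z}$. These functions converge to $f$ locally uniformly on the ball. Both sides pass to the limit, because the contour is compact and $R_\mu$ is a derivative at $0$. ∎

## 4. Proof of Theorem 1 and Corollary 2

For $s\in V$ and $t\in V'$, the odd Gaussian integral is

$$\int d\xi\,e^{-\operatorname{tr}(s\xi t\tilde\xi)}=\det s^{d}\det t^{c}. \tag{8}$$

For $\beta=2$, the left side is $\operatorname{Det}(s\otimes t^T)$. For $\beta=1,4$, it is a normalized Pfaffian with square $\operatorname{Det}s^{\gamma_1d}\operatorname{Det}t^{\gamma_2c}=\det s^{2d}\det t^{2c}$. It is a polynomial equal to $1$ at $s=t=1$, which fixes the sign.

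Introduce a source with new odd generators $\omega$:
$$\sigma=\begin{pmatrix}s&\omega\\ \tilde\omega&t\end{pmatrix},\qquad e_\sigma(\rho)=e^{-\operatorname{str}\sigma\rho},$$
$$\hat s=s-\omega t^{-1}\tilde\omega,\qquad \hat t=t-\tilde\omega s^{-1}\omega .$$
Moving an odd matrix cyclically past an odd product in a trace changes the sign. Hence
$$\operatorname{str}\sigma\rho=\operatorname{tr}(sx+\omega\tilde\xi+\xi\tilde\omega)-\theta^{-1}\operatorname{tr}ty. \tag{9}$$
Write $e^{-\operatorname{tr}(\omega\tilde\xi+\xi\tilde\omega)}=\sum_IE_I(\omega)\xi^I$. The pairing in the exponent is nondegenerate, so the $E_I(\omega)$ are linearly independent.

**Lemma 4.** For invertible $s$ in the first formula, and invertible $t$ in the second,
$$T_1e_\sigma=\det s^d\,e^{-\operatorname{tr}sz+\theta^{-1}\operatorname{tr}\hat ty},\qquad T_0e_\sigma=\det t^c\,e^{-\operatorname{tr}\hat sz+\theta^{-1}\operatorname{tr}ty}. \tag{10}$$
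Moreover, $T_0$ and $T_1$ are differential operators with polynomial coefficients.

*Proof.* Put $\eta=\xi+s^{-1}\omega y$ and $\tilde\eta=\tilde\xi+y\tilde\omega s^{-1}$. Completing the square in (9) gives
$$\operatorname{str}\sigma\rho_1=\operatorname{tr}sz+\operatorname{tr}(s\eta y^{-1}\tilde\eta)-\theta^{-1}\operatorname{tr}\hat ty .$$
By translation invariance and (8), the Berezin integral produces the factor $\det s^d\det y^{-c}$. This proves the first formula.

Similarly, with $\eta=\xi+z\omega t^{-1}$ and $\tilde\eta=\tilde\xi+t^{-1}\tilde\omega z$,
$$\operatorname{str}\sigma\rho_0=\operatorname{tr}\hat sz+\operatorname{tr}(z^{-1}\eta t\tilde\eta)-\theta^{-1}\operatorname{tr}ty .$$
This proves the second.

Taylor expansion gives
$$T_1F(z,y)=\sum_{I,\ |\alpha|\le cd}p_{I\alpha}(y)\,\partial_x^\alpha F_I(z,y),$$
with rational functions $p_{I\alpha}$ independent of $F$. Take $F=e_\sigma$, $t=0$ and $z=0$. In orthonormal coordinates, (10) becomes
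$$\sum_{I,\alpha}p_{I\alpha}(y)(-s)^\alpha E_I(\omega)=\det s^d\exp\big(-\theta^{-1}\operatorname{tr}(\tilde\omega s^{-1}\omega y)\big).$$
The right side is polynomial in $y$, because its exponent is nilpotent. The finitely many functions $s^\alpha E_I(\omega)$ are linearly independent on the invertible matrices $s$. Evaluating at finitely many $s$ and taking coefficients in $\omega$ therefore expresses each $p_{I\alpha}$ as a linear combination of polynomials.

For $T_0$, use the same argument with $s=0$ and $y=0$. ∎

Let $\mathcal K=\overline\Omega\times(-\overline{\Omega'})$. A tempered superdistribution supported in $\mathcal K$ can be applied to $e_\sigma$ whenever $s\in\Omega$ and $t\in\Omega'$.

**Lemma 5.** Such a superdistribution is determined by these values.

*Proof.* Write it as $F\mapsto\sum_IL_I(F_I)$. Since the $E_I$ are independent, the values determine the Laplace transform of each $L_I$ on $\Omega\times\Omega'$. The Laplace transform is injective on tempered distributions supported in a closed proper convex cone. ∎

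**Proof of (b).** By Lemma 4, the right side of (4) is, for each $\ell$, an entire family of tempered superdistributions supported in $\mathcal K$.

The Laplace transform formula for $R_\mu$ extends to nilpotent shifts of $s$ by differentiation. By (10), the values of (4) at $e_\sigma$ are therefore

$$\ell=1:\qquad\det s^{d}\,\det s^{-\nu-d}\,\det\hat t^{\,\nu/\theta}=\det s^{-\nu}\det\hat t^{\,\nu/\theta},$$

$$\ell=0:\qquad\det t^{c}\,\det\hat s^{-\nu}\,\det t^{\nu/\theta-c}=\det\hat s^{-\nu}\det t^{\nu/\theta}.$$

Since $\operatorname{Sdet}\sigma=\operatorname{Det}s/\operatorname{Det}\hat t=\operatorname{Det}\hat s/\operatorname{Det}t$, both values equal $\operatorname{Sdet}\sigma^{-\nu/\gamma_2}$. By Lemma 5 the two families coincide. We define $W_\nu$ to be this common family.

**Proof of (a).** The functional $F\mapsto\int F(v\tilde v)Dv$ is a finite sum of integrals of polynomials in $p,q$ times derivatives of the $F_I$ at $(pp^\dagger,-qq^\dagger)$. It is therefore tempered and supported in $\mathcal K$.

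In $\operatorname{Str}\sigma v\tilde v=\operatorname{Str}\tilde v\sigma v$, make the nilpotent translations
$$p\to p-s^{-1}\omega\tilde\chi,\qquad p^\dagger\to p^\dagger-\chi\tilde\omega s^{-1},$$
$$\zeta\to\zeta-is^{-1}\omega q,\qquad\tilde\zeta\to\tilde\zeta-iq^\dagger\tilde\omega s^{-1}.$$
They preserve the integral, since it is Gaussian and extends over a whole vector space. The quadratic form becomes
$$\operatorname{Tr}p^\dagger sp+\operatorname{Tr}\chi\hat t\tilde\chi+\operatorname{Tr}s\zeta\tilde\zeta+\operatorname{Tr}q^\dagger\hat tq .$$
By (8) and the ordinary Gaussian integral, the four terms contribute
$$\det s^{-\theta a},\qquad\det\hat t^{\,a},\qquad\det s^{b},\qquad\det\hat t^{\,-b/\theta}.$$
Their product is $W_{\theta a-b}(e_\sigma)$. Lemma 5 gives (a).

**Proof of (c).** Differential operators with polynomial coefficients preserve admissibility. So we may apply Lemma 3 to (4), first in $w$ and then in $z$. The bounds in Step 1 of that lemma give joint absolute convergence, and show that the $w$-integral is admissible in $z$.

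It remains to collect exponents. For $\ell=1$, Lemma 3 gives the weight $\det z^k\det w^{-k/\theta-c}$, and $T_1$ supplies $\det y^c=(-\theta)^{cd}\det w^c$. For $\ell=0$, it gives $\det z^{k-d}\det w^{-k/\theta}$, and $T_0$ supplies $\det z^d$. In both cases we obtain (5). ∎

**Proof of Corollary 2.** Multiply $F$ by a smooth cutoff with bounded derivatives, equal to $1$ on a slightly smaller uniform neighbourhood of $\overline\Omega\times\{0\}$. This makes it Schwartz and does not change the left side of (6).

Apply (5) with $\ell=1$. The hypothesis says that $\mu_1>\theta(c-1)$, so $\mathcal C(\mu_1)=\Omega$ and $M(\mu_1)=\Gamma_c(\theta a+d)$. Also $\mu_1'=-a$, so the $w$-contour is circular.

By (2), the form $\det w^{-1-(d-1)/\theta}dw$ is a constant multiple of $dP$. By Lemma 3 with $\mu=0$, that constant is $M'(0)$. Finally,
$$\frac{M'(0)}{M'(-a)}=(-1)^{ad}\prod_{j=0}^{d-1}\prod_{l=1}^a(l+j/\theta),\qquad\det w^{-a}=(-\theta)^{ad}\det y^{-a}.$$
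Substituting these into (5) gives (6). ∎

## 5. Sharpness

**Proposition 6.**

**(i)** Suppose $\nu=\theta i-j$ for some integers $0\le i<c$ and $0\le j<d$. This includes every case with $b=0$ and $a<c$. Then no choice of contours for the unshifted variables $x,y$ makes the right side of (1) equal to $W_\nu$.

**(ii)** If $b=0$ and $a+2d/\beta\le c-1$, the integral in (6) diverges for $F=e^{-\operatorname{str}\rho}$.

*Proof.* By (10) with $t=0$ and $\omega=0$, the operator $T_1$ acts on functions of $x$ alone as $\det(-\partial)^d$. Replacing $y$ by $-y$ and using Cayley's identity $d$ times gives

$$\int d\xi\,\det(x-\xi y^{-1}\tilde\xi)^k=\frac{\det(\partial)^d\det x^k}{\det y^{c}}=\frac{\det x^{k-d}}{\det y^c}\prod_{i=0}^{c-1}\prod_{j=0}^{d-1}(\nu-\theta i+j).$$

Under the hypothesis of (i), the product vanishes. The function $F=e^{-\operatorname{str}\rho}$ does not depend on $\xi$. So the Berezin integral of $F\operatorname{Sdet}\rho^{k/\gamma_2}$ at fixed $x,y$ is identically zero, whereas $W_\nu(F)=1$. This proves (i).

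For the same $F$, formula (10) gives $T_1F=e^{-\operatorname{tr}z+\theta^{-1}\operatorname{tr}y}$. The $y$-integral in (6) is nonzero by Lemma 3. The remaining integral $\int_\Omega\det z^ke^{-\operatorname{tr}z}dz$ diverges, because the hypothesis of (ii) means $k\le-1$. ∎

## 6. Application: arbitrary variance profiles

Random band matrices have one colour per site. The condition $a\ge c$ therefore restricts the usual formula to a single determinant in the denominator. Corollary 2 allows any number.

Let $X$ be a centred Gaussian Hermitian $N\times N$ matrix with $\mathbb E\,X_{jl}X_{j'l'}=C_{jl}\delta_{jl'}\delta_{lj'}$, where $C_{jl}=C_{lj}\ge0$. Let
$$E=\operatorname{diag}(E_1,\dots,E_n\,|\,E_1',\dots,E_n'),\qquad\operatorname{Im}E_\alpha\ne0,$$
$$L=\operatorname{diag}(\operatorname{sgn}\operatorname{Im}E_1,\dots,\operatorname{sgn}\operatorname{Im}E_n\,|\,1,\dots,1).$$

**Corollary 7.** For all $n,N\ge1$,

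$$\mathbb E\prod_{\alpha=1}^n\frac{\operatorname{Det}(E'_\alpha-X)}{\operatorname{Det}(E_\alpha-X)}
=(\operatorname{Det}L)^N\int e^{-\mathcal S(Q)}\prod_{j=1}^N\operatorname{Sdet}Q_j\,DQ_j,$$

where
$$\mathcal S(Q)=\frac12\sum_{j,l}C_{jl}\operatorname{Str}(Q_jLQ_lL)-i\sum_j\operatorname{Str}(LEQ_j).$$
Each $Q_j$ has the form $\rho_1$, with $z>0$ and $y\in\mathrm U(n)$. The measure is the flat one,
$$DQ=\frac{n!}{\Gamma_n(n+1)}\,dz\,\det y^n\,dP(y)\,d\xi .$$

*Proof.* Take one supervector $v_j$ with $n|n$ components at each site. The ratio of determinants equals
$$(\operatorname{Det}L)^N\int\exp\Big(i\sum_{j,l}\tilde v_jL(E\delta_{jl}-X_{jl})v_l\Big)\prod_jDv_j .$$
Averaging over $X$ turns the integrand into $e^{-\mathcal S}$ evaluated at $Q_j=v_j\tilde v_j$.

The function $e^{-\mathcal S}$ is entire in the fermionic blocks. For $x_j,x_l\ge0$ we have $\operatorname{Tr}(x_jLx_lL)\ge0$, since $Lx_lL\ge0$. Hence, on a real $\delta$-neighbourhood of $\overline\Omega^N$, the bosonic part of $\operatorname{Re}\mathcal S$ is at least
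$$\Big(\min_\alpha|\operatorname{Im}E_\alpha|-O(\delta)\Big)\sum_j\|x_j\|-O(\delta).$$
For small $\delta$, all derivatives of $e^{-\mathcal S}$ thus decrease exponentially in the $x_j$, uniformly for bounded $y_j$.

Now apply Corollary 2 at each site, with $\beta=2$, $a=1$ and $c=d=n$, so that $k=1$. By holomorphy, the radius of each circular contour can be taken to be $1$. ∎

## References

[AS1] A. Alldridge, Z. Shaikh, *Superbosonisation via Riesz superdistributions*, arXiv:1301.6569.

[AS2] A. Alldridge, Z. Shaikh, *Superbosonisation, Riesz superdistributions, and highest weight modules*, arXiv:1306.4215.

[BA] F. Basile, G. Akemann, *Equivalence of QCD in the epsilon-regime and chiral random matrix theory with or without chemical potential*, arXiv:0710.0376.

[BE] Z. Bao, L. Erdős, *Delocalization for a class of random block band matrices*, arXiv:1503.07510.

[BEKYZ] J. E. Bunder, K. B. Efetov, V. E. Kravtsov, O. M. Yevtushenko, M. R. Zirnbauer, *Superbosonization formula and its application to random matrix theory*, J. Stat. Phys. 129 (2007), 809–832.

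[EST] K. B. Efetov, G. Schwiete, K. Takahashi, *Bosonization for disordered and chaotic systems*, Phys. Rev. Lett. 92 (2004), 026807.

[FK] J. Faraut, A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.

[FW] P. J. Forrester, S. O. Warnaar, *The importance of the Selberg integral*, Bull. Amer. Math. Soc. 45 (2008), 489–534.

[Gu] T. Guhr, *Arbitrary unitarily invariant random matrix ensembles and supersymmetry*, J. Phys. A 39 (2006), 13191.

[KGG] M. Kieburg, J. Grönqvist, T. Guhr, *Arbitrary rotation invariant random matrix ensembles and supersymmetry: orthogonal and unitary-symplectic case*, arXiv:0905.3253.

[KSG] M. Kieburg, H.-J. Sommers, T. Guhr, *Comparison of the superbosonization formula and the generalized Hubbard–Stratonovich transformation*, arXiv:0905.3256.

[LSZ] P. Littelmann, H.-J. Sommers, M. R. Zirnbauer, *Superbosonization of invariant random matrix ensembles*, Commun. Math. Phys. 283 (2008), 343–395.

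[Ro] M. J. Rothstein, *Integration on noncompact supermanifolds*, Trans. Amer. Math. Soc. 299 (1987), 387–396.

[SE] T. A. Sedrakyan, K. B. Efetov, *Superbosonization in disorder and chaos: the role of anomalies*, arXiv:1705.07915.

[So] H.-J. Sommers, *Superbosonization*, arXiv:0710.5375.
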